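# Realizing μ-limit sets with reversible cellular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyer, Delacourt, Poupet, Sablik and Theyssier characterized the μ-limit sets of cellular automata, using automata that erase their random input. We realize each of these sets as a projection of the μ-limit set of a *reversible* automaton, under an entropy condition whose threshold cannot be raised. We also show that every non-uniform Bernoulli measure of full support, on any alphabet, admits a reversible automaton whose μ-limit set is a proper subshift with a $\Sigma^0_3$-hard language. This settles a question left open by those authors and by Hellouin de Menibus, Salo and Törmä.

## 1. Results

Throughout, $\mu$ is a Bernoulli (product) measure of full support on $A^{\mathbb Z}$ and $h(\mu)$ is its entropy. Logarithms are binary. For a cellular automaton (CA) $F$, put
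$$L_\mu(F)=\{u: F^t\mu([u])\not\to0\}.$$
The *μ-limit set* $\Lambda_\mu(F)$ is the subshift with this language.

A *growing computable sequence* is a computable sequence of words $w=(w_j)$ with $|w_j|\to\infty$. Its language $L_w$ consists of the words whose frequency in $w_j$ does not tend to $0$.

### Previous results

The main theorem of [BDPST, Theorem 3.1] realizes every $L_w$ as $L_\mu(F)$ on a larger alphabet. Its consequences include $\Sigma^0_3$-complete μ-limit languages and μ-limit sets without computable points. Hellouin de Menibus and Sablik [HS] extended it to limit measures and to ψ-mixing initial measures. They also removed the auxiliary states when some word is absent from the target. Delacourt and Hellouin de Menibus [DH] treated higher dimensions. All these automata erase the initial configuration and are not surjective.

A surjective CA preserves the uniform measure, so for that measure its μ-limit set is the full shift. Other measures are left open in [BDPST, §7]. Hellouin de Menibus, Salo and Törmä [HST, Question 1] ask whether the μ-limit set of a surjective CA is the full shift for every product measure of full support. They give counterexamples to two weakenings: one uses a sequence of different reversible CA, and the other uses an ergodic measure that is not a product measure. They leave the question itself open.

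### New results

**Theorem A.** Let $A=B\times E$, let $\pi:A\to B$ be the projection, and suppose $h(\mu)<\log|E|$. For every growing computable sequence $w$ over $B$, there is a reversible CA $F$ on $A^{\mathbb Z}$ with
$$\pi(L_\mu(F))=L_w .$$
If the word frequencies in $w_j$ converge to those of a measure $\mu_\infty$, then moreover $\pi F^t\mu\to\mu_\infty$.

**Theorem B.** Let $A$ be any finite alphabet and let $\mu$ be non-uniform. Let $w$ be a growing computable sequence over a finite alphabet $Q$. There are a reversible CA $F$ on $A^{\mathbb Z}$, a non-overlapping set of *tiles* in $A^L$ (for some $L\ge2$) labelled by $Q$, and a tile $\hat q$ with each label $q$, such that:

1. every point of $\Lambda_\mu(F)$ is a concatenation of tiles, and all factors of its label sequence lie in $L_w$;
2. $\hat q_1\cdots\hat q_j\in L_\mu(F)$ if and only if $q_1\cdots q_j\in L_w$.

In both theorems, the same $F$ works for all Bernoulli measures sufficiently close to $\mu$.

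**Corollary C.** Some surjective CA satisfies $\Lambda_\mu(F)\ne A^{\mathbb Z}$ if and only if $\mu$ is not uniform. In that case there are:

- a reversible CA for which $L_\mu(F)$ is $\Sigma^0_3$-hard under many-one reductions, and $\Sigma^0_3$-complete if $\mu$ is computable;
- a reversible CA for which $\Lambda_\mu(F)$ has no computable point, and hence no periodic point.

*Proof.* Concatenations of non-overlapping tiles form a proper subshift. Apply Theorem B to two sequences from [BDPST]. The one in §4.2 has $L_w$ $\Sigma^0_3$-hard. The one in §4.3 has only words of linear Kolmogorov complexity in $L_w$, beyond a fixed length. The $\Sigma^0_3$ upper bound is in [BDPST, §4.1]. ∎

Surjective CA preserve entropy, and entropy is upper semicontinuous, so $\Lambda_\mu(F)$ has entropy at least $h(\mu)$. The projection in Theorem A therefore cannot be omitted. The theorem also fails whenever $h(\mu)>\log|E|$, as the sequence $w_j=b^j$ shows. We do not treat the case $h(\mu)=\log|E|$, or the Cesàro part of [BDPST, Theorem 3.1].

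### Method

The automaton simulates reversible Turing machines that travel to the right. Each one compresses whatever it meets, including other machines, and leaves labelled tiles behind. All machines slow down on the same schedule, so a suitably isolated one cannot be caught from behind. A fuel mechanism makes long journeys rare enough that the other machines cannot spoil compressibility.

Machines started by seeds in the initial configuration come from [BDPST]. Reversible compression of typical words is used in [HST]. We also use marker involutions [BLR], the device of reversing a blocked machine [KO], and a standard confluence argument.

Below, $C$ and $c$ denote positive constants that may change from line to line. In §§2–6 they do not depend on the parameters $H$ and $n_0$, which are chosen last, in that order.

## 2. The automaton

For Theorem B take $|B|=1$ and $E=A$. Then $h(\mu)<\log|E|$ in both theorems. Fix rationals $\varepsilon>0$ and $\rho$, and integers $r\ge3$ and $\kappa\ge4\rho$, with
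$$h(\mu)<\rho-5\varepsilon,\qquad \rho<(1-1/r)\log|E|,\qquad 2^{-\varepsilon}+(|A|+4)2^{-\kappa}<1 .$$
Let $L$ be large, with $k=\rho L$ an integer. A *block* is a word of length $L$.

### 2.1 Codewords

Fix an element of $E$. A letter is *low* if this is its $E$-component, and *high* otherwise. Fix a high letter $e$.

A *marker* is a word of $r$ low letters followed by a high letter. Distinct markers never overlap. A *codeword* is a block that begins with a marker, contains no other marker, and ends with a high letter. In any configuration, no marker starts at a non-initial position of a codeword. Hence **distinct occurrences of codewords are disjoint**.

We use two kinds of codewords.

* **Tiles.** The label set is $B^L$ for Theorem A and $Q$ for Theorem B. For each label choose one *blank tile* and $2^k$ *data tiles*, one for each $k$-bit payload. We require that all tiles be distinct and have at least $L/4$ letters different from $e$. For Theorem A, we also require that the projection of a tile equal its label.

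  This is possible for large $L$. After the marker, force every $r$-th letter and the last letter to be high. This leaves $|E|^{(1-1/r)L-O(1)}$ choices for each projection, and most have enough letters different from $e$.

* **Machine codewords.** These have the form $v\,e^{L-|v|}$, where $v$ ranges over a finite set independent of $L$. The number needed is specified in §2.4.

A block $u$ is *good* if it contains at least two markers and $\mu([u])\ge2^{-(\rho-5\varepsilon)L}$. Otherwise it is *bad*. A block lying inside a concatenation of codewords is bad.

The probability $p$ that a block is bad is positive and tends to $0$ as $L\to\infty$. For large $L$ we can therefore choose an even integer $M>\rho/\varepsilon$ with
$$p<\min\Big(2^{-10},\frac{\varepsilon}{2\kappa}\Big),\qquad (1-p)^M<2^{-0.9},\qquad (1-p)^{M+4}>2^{-0.95}. \tag{1}$$
Once the set of good blocks is fixed, we use only that $\mu$ is a full-support Bernoulli measure satisfying (1). These conditions are open, which gives the assertion about nearby measures.

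Fix a sequence of labels $z_1,z_2,\dots$ with $z_i$ computable in space $O(\log i)$. It will be chosen in §7.

### 2.2 A compression code

A *strip* is a sequence of tiles, all blank or all data, together with indices $i,\dots,j$ such that their labels are $z_i,\dots,z_j$. A *parse* of a word divides it into pieces of the following kinds.

| Piece | Cost |
|---|---|
| the letter $e$ | $\varepsilon$ |
| any other letter | $\kappa$ |
| a good block | $(\rho-4\varepsilon)L$ |
| a strip with last index $j$ | $\kappa+3\lceil\log j\rceil$, plus $k$ per data tile |

To *spell* a word is to parse it into single letters. For large $L$, spelling any suffix of a machine codeword costs at most $\rho/2$ times its length.

A parse can be cut at any point at extra cost at most $C\log(j+2)$, where $j$ bounds the indices, if any, to the left of the cut in the affected piece. To do so, spell the broken block or tile and split the strip.

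Let $K(v)$ be the least cost of a parse of $v$. The sum of $2^{-\text{cost}}$ over all pieces is at most
$$2^{-\varepsilon}+(|A|+4)2^{-\kappa}+2^{-\varepsilon L}\le1 .$$
Thus $\sum_{v\in A^j}2^{-K(v)}\le1$ for each $j$. Kraft's construction, with its codewords reversed, gives a suffix-free binary code on each $A^j$ such that
$$|\mathrm{code}(v)|=\lceil K(v)\rceil .$$
Coding and decoding take space $O(|v|)$ by exhaustive search. Indeed, a parse of cost at most $\kappa|v|$ can be written with $O(|v|)$ bits, and Kraft's construction needs only a running sum.

### 2.3 A transducer

Put $N(n)=\lfloor\lfloor n/2\rfloor^{0.6}\rfloor$. A *register* $S=(n,\ell,i,v,q)$ consists of:

- a *counter* $n\ge2$ and integers $0\le \ell,i\le n$;
- a buffer $v$ of $n-\lfloor\sqrt n\rfloor^2$ blocks;
- a queue $q$ of at most $n^{0.55}$ bits.

Its *type* is $\delta=(\alpha,\beta)$, where $\alpha=N(n)-N(n-1)\in\{0,1\}$ and
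$$\beta=\begin{cases}1&\text{if }\ell=n\text{ and }n\equiv1\pmod M,\\-1&\text{if $n$ is a power of }2,\\0&\text{otherwise.}\end{cases}$$
Since $\alpha=0$ for odd $n$, we have $1-\alpha-\beta\in\{0,1,2\}$.

A *step* on an input block $u$ does the following.

1. If $\ell=n$ and $u$ is good, increment $\ell$. In all cases, increment $n$ and append $u$ to $v$.
2. If $n$ is now a square, append $\mathrm{code}(v)$ to $q$ and empty $v$. We call the encoded word a *chunk*.
3. Using the new type, repeat the following $1-\alpha-\beta$ times. Increment $i$. If $|q|\ge k$, remove the first $k$ bits of $q$ and output the data tile with that payload and label $z_i$. Otherwise output the blank tile with label $z_i$.

The step is undefined if the result is not a register.

Write $(S,u)\mapsto(S',o)$ for a step with output $o$. This partial map is injective. The output gives the bits removed from the queue, the suffix-free code gives the chunk, and the old value of $\ell$ is $\min(\ell',n'-1)$.

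### 2.4 A reversible machine

We write Turing machine instructions as string rules, with the state placed between tape symbols. A rule set is *reversible* if, at any head, at most one left side and at most one right side match.

We use the following form of the theorem of Lange, McKenzie and Tapp [LMT], combined with Bennett's input erasure [B].

> A length-preserving involution of $\{0,1\}^*$ computable in linear space is computed in place, between end markers $\vdash$ and $\dashv$, by a reversible machine. Its start state is never entered and its final state is never left.

Apply this to the following involution $U$. Let $P$ be a self-delimiting program for a machine with read-only input, write-only output and a binary work tape. Suppose $P$ maps $y$ to $y'$ and $y'$ to $y$, with $|y|=|y'|$, using at most $|y|$ work cells. Then put $U(Py)=Py'$. All other strings are fixed.

Let $\mathcal M$ be the machine, with start state $s$ and final state $s'$, that performs three tasks.

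1. It walks from $\vdash$ over bits to $\dashv$ and back. It is stuck if it meets any other symbol.
2. It counts through all values of an extra track in a large fixed base.
3. It computes $U$, ending immediately to the right of $\vdash$.

The counting is reversible. An increment sweeps right, turning top digits into zeros, increases the first other digit, and returns left over zeros. The loop is entered by the return walk of task 1 and ends when a sweep reaches $\dashv$.

On a tape of length $\lambda$, task 2 takes $\theta(\lambda)$ moves, for an increasing function $\theta$. If the base is large enough, the other tasks take at most $2^{-\lambda}\theta(\lambda)$ moves for large $\lambda$. The machine $\mathcal M$ does not depend on $L$.

**The program.** Encode registers by self-delimiting strings $\langle S\rangle$ of length $O(n^{0.55})$ that begin with a fixed-length code $\langle\delta\rangle$ of the type. Encode sequences of at most two blocks by strings of a fixed length. For each step $(S,u)\mapsto(S',o)$, exchange
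$$0\langle u\rangle\langle S\rangle0\cdots0\quad\longleftrightarrow\quad1\langle o\rangle\langle S'\rangle0\cdots0 .$$
Both strings are padded to length $N(n)$, where $n$ is the counter of $S$. The exchange is omitted if they do not fit, and all other strings are fixed.

This defines an involution $g$ computable in sublinear work space. Fix a program $P$ for it. Then $U(Py)=Pg(y)$ for all long $y$, and $U(Py)\in\{Py,Pg(y)\}$ for all $y$.

**Input and output.** Add tape symbols $\varphi$ (*fuel*) and $*$, and the following rules. Here $\delta=(\alpha,\beta)$ is a type, $u$ is any block, and $o$ is any sequence of $1-\alpha-\beta$ tiles. Square brackets denote indicators.

$$\begin{array}{lll}
\text{(a)}& \vdash s'\,P1\langle o\rangle\langle\delta\rangle\ \to\ o\vdash \mathsf a_\delta\,P0\langle\emptyset\rangle\langle\delta\rangle\\
\text{(b)}& \mathsf a_\delta\,\gamma\to \gamma\,\mathsf a_\delta&(\gamma\in\{0,1\})\\
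\text{(c)}& \mathsf a_\delta\dashv\varphi^{[\beta=-1]}\ \to\ 0^\alpha\dashv \mathsf b_\delta\,\varphi^{[\beta=1]}\\
\text{(d)}& \mathsf b_\delta\,\varphi\to\varphi\,\mathsf b_\delta,\qquad \mathsf b_\delta\,{*}{*}\to{*}{*}\,\mathsf d_\delta\\
\text{(e)}& \mathsf d_\delta\,u\to\mathsf d_{\delta,u}\\
\text{(f)}& {*}{*}\,\mathsf d_{\delta,u}\to\mathsf c_{\delta,u}\,{*}{*},\qquad \gamma\,\mathsf c_{\delta,u}\to\mathsf c_{\delta,u}\,\gamma&(\gamma\in\{0,1,\dashv,\varphi\})\\
\text{(g)}& \vdash\mathsf c_{\delta,u}\,P0\langle\emptyset\rangle\langle\delta\rangle\ \to\ \vdash s\,P0\langle u\rangle\langle\delta\rangle
\end{array}$$

Rule (a) *emits* $o$, and rule (e) *absorbs* $u$. By inspection, the enlarged rule set is reversible.

**Encoding over $A$.** Give each tape symbol two machine codewords. The *left version* is used to the left of the state in a rule, and the *right version* is used to its right.

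Give each state two *head words*, with signs $+$ and $-$. A head word consists of an opening codeword, a binary name, and a closing codeword. This uses four further machine codewords. Measured in codewords, the head words have length $H+1+\alpha+\beta$ for $\mathsf a_\delta$, length $H+1$ for $\mathsf b_\delta$ and $\mathsf d_\delta$, and length $H+2$ for all other states. Here $H$ is large. Every rule now preserves length.

Our rewriting system on $A^{\mathbb Z}$ consists of all the machine rules, with sign $+$ on both sides, and of the *sign rules*, which change a head word from $+$ to $-$. A *move* applies one rule, forward or backward, in an interval called its *window*.

Call a word *tame* if it consists of some tiles, then some left versions, one head word, and some right versions. Since codewords cannot overlap,

> tame words containing different occurrences of head words are disjoint. (2)

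Every side of a rule is tame, except the left side of (e).

### 2.5 Definition of $F$

Let $F=I_3\circ I_2\circ I_1\circ I_0$, with the following factors.

The map $I_0$ acts on every machine rule $X\to X'$ other than (e). It exchanges all occurrences of $X$ with sign $+$ and $X'$ with sign $-$. The map $I_3$ changes the sign of every head word.

For $j=1,2$, a *$j$-site* is an occurrence of $\mathsf d_\delta^+u$ or $\mathsf d_{\delta,u}^-$ preceded by $j$ left versions of $*$. Call a site *crowded* if, when it is written in the form $\mathsf d^+_\delta u$, a left version of $*$ starts inside $u$ and is not followed by a second one. The map $I_1$ exchanges the two forms at all uncrowded 1-sites. The map $I_2$ exchanges them at all crowded 2-sites.

**Lemma 1.** Each $I_j$ is an involutive CA, so $F$ is reversible. Suppose that a tame word has a head of sign $+$, and that either a machine rule applies inside the word or the word ends in ${*}{*}\,\mathsf d_\delta$. If no other head absorbs a letter of it during an iteration, then $F$ applies exactly that rule, or rule (e) respectively, and leaves the sign $+$.

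*Proof.* By (2) and reversibility of the rules, the occurrences exchanged by $I_0$ are pairwise disjoint in every configuration. An occurrence in the image is therefore either an exchanged one or disjoint from all of them. The latter is impossible, because it would have been present, and exchanged, before. So $I_0$ is an involution. The same argument applies to $I_3$.

The star preceding a site cannot overlap another site's head word, so sites are disjoint. The $j$ stars required by a $j$-site can meet an earlier site only if the first of them starts in that site's block $u$. For $j=1$ this makes the earlier site crowded, and for $j=2$ it makes it uncrowded. In neither case does $I_j$ exchange the earlier site.

Crowdedness is unaffected by exchanges at other sites, because the two stars being tested cannot overlap the head word with which a later site begins. Applying these observations before and after $I_j$ shows that $I_j$ preserves the $j$-sites and their crowdedness. Hence it is an involution.

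Finally, a 2-site that is not attacked from the left is exchanged by exactly one of $I_1$ and $I_2$. The head in the statement thus applies one rule, acquires sign $-$, and regains sign $+$ from $I_3$. ∎

## 3. The behaviour of arbitrary heads

A random configuration contains malformed machines of every kind. This section controls all of them.

Call two configurations *equivalent* if a finite sequence of moves joins them. On any finite interval, $F^t(x)$ agrees with a configuration equivalent to $x$: keep only the moves on which that interval depends.

**Lemma 2.** If $y$ is equivalent to $x$, there is a configuration $\omega$, obtained from $x$ by backward moves, with the following property. The configuration $y$ is obtained by running finitely many heads of $\omega$ forward, one head at a time, from right to left. If the moves joining $x$ to $y$ are taken from $t$ iterations of $F$, then each head makes at most $t$ moves of $\mathcal M$.

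*Proof.* Forward moves can destroy other heads, but they cannot create or reorder heads. Distinct occurrences of right sides of rules are disjoint, by (2) and reversibility.

Follow the given sequence of moves, maintaining a forward derivation from $\omega$ to the current configuration. Initially $\omega=x$. A forward move is appended to the derivation.

For a backward move, trace its occurrence of a right side back through the derivation. Each move we encounter either produced that occurrence or is disjoint from it. If some move produced it, delete that move. If none did, apply the backward move to $\omega$.

Only appending increases a head's number of moves. One application of $I_0$ appends at most one move of $\mathcal M$ per head, which gives the bound $t$.

Finally, suppose a move of one head is immediately followed by a move of a head to its right. Their windows are disjoint, by (2) and because absorption acts to the right. So the moves commute, and we can sort the derivation. ∎

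In this derivation, the *territory* of a head is the union of its windows. It is an interval, and the territories of heads run later start further to the left.

We also need the following observation.

> If a nonempty finite sequence of moves joins two configurations, both have two consecutive codewords at the leftmost position touched. (3)

Indeed, every side of every rule begins with two codewords, and codewords cannot overlap. So no move in the sequence changes the truth of this statement.

A *wall* of $x$ is the starting position of a marker such that another marker starts less than $L$ positions later. No codeword contains a wall. The walls divide $\mathbb Z$ into intervals called *clusters*, each beginning with its wall. A cluster is *active* if it contains a head word. For an active cluster $Z$ define:

- $D=\lceil|Z|/L\rceil$, which is at least $H$;
- $Y$, the greatest number of consecutive good blocks of $x$ starting at one of the $L$ positions after $Z$;
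- $R=C_1\,2^{3D+Y/M}$, where $C_1$ is a sufficiently large constant.

We consider only configurations in which these numbers are finite. Also put
$$\tau(n)=\theta(|P|+N(n)),\qquad m(t)=\max\{m\ge2:\tau(2)+\dots+\tau(m-1)\le t\}.$$
The function $m(t)$ is nondecreasing and takes every value $m\ge2$.

**Lemma 3.** In Lemma 2, $\omega$ differs from $x$ only inside active clusters of $x$. Every head of $\omega$ lies in such a cluster $Z$, and $Z$ contains at most $D$ heads. For a head from $Z$, the following hold.

1. Its territory starts in $Z$ and extends beyond $Z$ by at most $L$ per absorbed block. After its run, the territory consists of machine codewords and one contiguous sequence of emitted tiles, which starts in $Z$.
2. It absorbs at most $R$ blocks. If it makes at most $t$ moves of $\mathcal M$, it absorbs at most $m(t)$ blocks.
3. At any moment, put $\nu=D^2+Y^2+(\text{number of tiles emitted so far})$. Then $\nu\le CR$, the counter of any step made so far is at most $C\nu$, and the territory contains at most $C\nu^{0.6}$ machine codewords.

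*Proof.* The window of a backward move consists of codewords, so it contains no wall. It can affect the second marker defining a wall only by starting there, and then it leaves a marker there. So walls persist under backward moves, and these moves stay inside active clusters.

A head can enter an earlier territory only by absorbing, because a territory never begins with a right version. Until its first absorption, the head therefore stays among contiguous codewords of $\omega$, inside $Z$. Rules (a)–(g) now give part 1.

Before its first use of (g), a head uses each of (a), (c) and (e) at most once. Afterwards, every use of (a) follows a complete run of $\mathcal M$ that changed the bit after $P$ from $0$ to $1$. Such a run is a genuine transducer step. Successive steps pass on the register, and each absorbed block is the input of the next step, if there is one.

The first counter $n_1$ satisfies $N(n_1)\le D+1$, so $n_1\le CD^{5/3}$. A step from counter $n$ takes at least $\tau(n)$ moves of $\mathcal M$. This gives the bound $m(t)$ in part 2.

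We claim that the head cannot begin by absorbing $D+Y+4$ good blocks. If an earlier head from $Z$ has moved, then by (3) two consecutive codewords start in $Z$, ahead of our head. Otherwise (3) shows that, beyond $Z$, its input agrees with $x$ up to the start of two consecutive codewords, or agrees with $x$ throughout. Two consecutive codewords contain a bad block in every alignment. The definition of $Y$ now gives the claim.

Once a bad block has been read, $\ell<n$ forever. Thus at most $(D+Y)/M+C$ fuel symbols are created, in addition to at most $D$ initial ones. One is consumed whenever the counter reaches a power of $2$. The counter therefore stays below
$$Cn_1\,2^{D+(D+Y)/M}\le R .$$
This proves part 2, and also $\nu\le CR$.

At counter $n$, the territory has at most $N(n)+C(D+Y)$ machine codewords. Each absorbed block accounts for one emitted tile or one additional machine codeword. Hence $n\le C\nu+n^{0.6}$, which proves part 3. ∎

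## 4. Compressibility survives

A *grid interval* of *size* $m$ is a union of $m$ consecutive intervals $[jL,(j+1)L)$. Given $\eta>0$, call it *fair* for $x$ if:

- **(F1)** at most $\varepsilon m/\kappa$ of its grid blocks are bad;
- **(F2)** every active cluster meeting it has $D,Y\le m^{0.01}$;
- **(F3)** $\sum D\min(R,m)^{0.8}\le\eta m$, where the sum is over those clusters.

A grid interval of size $n$ is *regular* if all its grid subintervals of size at least $\sqrt n$ are fair.

**Lemma 4.** There is $\eta\in(0,1)$ such that the following holds for all large $H$ and $n$. Let $W$ be regular of size $n$, let $I\subseteq W$ be a grid interval, and let $y$ be as in Lemma 2. Suppose every territory meeting $I$ comes from a cluster meeting $W$. Then:

1. $y|_I$ has a parse of cost at most $\rho|I|+C\sqrt n\log n$;
2. if $I$ has size at least $n^{0.9}$, then $y|_I$ has a parse of cost at most $(\rho-\varepsilon)|I|$.

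Both parses use only indices at most $Cn$.

*Proof.* **Parsing one territory.** Define the *natural parse* of a factor of a territory, just after its head has run, as follows. Spell the machine codewords, the incomplete tiles, and the first $\lceil\sqrt{n_1}\rceil+3$ emitted tiles. (Take $n_1=2$ if there is no step.) Group the other tiles into maximal strips, with the indices at which they were emitted.

A grouped tile at distance $d$ blocks from the start of the territory has $d\ge\sqrt{n_1}+2$. Its index is therefore at most
$$n_1+d+1\le2d^2. \tag{4}$$

Between two chunk completions, the output consists of data tiles followed by blank tiles. So if the tiles of the factor were emitted at counters at most $n'$, where $n'\ge2$, there are $O(\sqrt{n'})$ strips. The cost is at most
$$k\cdot\#\{\text{complete data tiles}\}+\tfrac\rho2\cdot\#\{\text{letters of machine codewords}\}+C\sqrt{n'}\log n'. \tag{5}$$

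It follows that **every suffix of a territory costs at most $\rho$ times its length**. This is immediate if the suffix meets no tile. Otherwise it contains the whole head word and tape. It thus contains at least $H+N(n'-1)$ machine codewords, where $n'$ is the final counter, or $2$ if there is no step. Each of these saves $\rho L/2$. For large $H$ the total saving exceeds the last term of (5), for every $n'$.

**The effect of all runs.** Let $J\subseteq I$ be any interval. For a head whose territory meets $J$, define $\nu$ as in Lemma 3, counting only tiles that start before the right end of $J$. By (F2), $\nu\le C\min(R,n)$. We claim that $y|_J$ has a parse of cost at most
$$(\rho-4\varepsilon)|J|+\kappa L\cdot\#\{\text{bad grid blocks of $x$ meeting }J\}+C+C\sum D+C\sum\nu^{0.6}. \tag{6}$$
The sums are over the active clusters and the territories that meet $J$, respectively.

First parse $\omega|_J$, using the good grid blocks that avoid active clusters and spelling the rest. This accounts for all terms of (6) except the last.

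Now run the heads in order. When a head with territory $T$ is run, cut the current parse at the ends of $T\cap J$. Let $\Phi$ be its cost on $T\cap J$, and replace that part by the natural parse.

Any strip tile in the old part was emitted by an earlier head whose territory starts in $T$. By (4), its index is at most $C\nu^2$. Each cut in the old part therefore costs $O(\log\nu)$.

Consider the steps that emitted the new data tiles in $T\cap J$. Their payload bits come from the queue at the beginning of those steps and from the chunks completed during them. That queue has $O(\nu^{0.55})$ bits. There are $O(\sqrt\nu)$ chunks, each of $O(\sqrt\nu)$ blocks. Absorption takes place within $C\nu^{0.6}$ blocks of emission. So the concatenation of these chunks is a factor of the old word on $T\cap J$, apart from $O(\nu^{0.6})$ letters at its ends. This allowance includes any initial buffer contents. Cutting the old parse into chunks gives
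$$k\cdot\#\{\text{new data tiles in }T\cap J\}\le\Phi+C\nu^{0.6}.$$
By (5) and Lemma 3, the run increases the total cost by at most $C\nu^{0.6}$. This proves (6). All indices used are at most $Cn$.

**Proof of part 2.** Let $I$ have size $j\ge n^{0.9}$, and take $J=I$.

A relevant head with $R\le j$ comes from a cluster that meets the extension of $I$ by $j$ blocks to the left, intersected with $W$. That interval is fair. So these heads, together with the term $C\sum D$, contribute at most $C\eta j$ to (6).

By (F3) for $W$, there are at most $n/j^{0.8}\le n^{0.28}$ other heads. They contribute $O(n^{0.88})$. The total cost is at most
$$(\rho-3\varepsilon)|I|+C\eta j+Cn^{0.88}\le(\rho-\varepsilon)|I|$$
for small $\eta$ and large $n$.

**Proof of part 1.** Let $J$ be the smallest interval containing all positions of $I$ that lie in no territory. It may be empty. Every territory meeting $J$ lies inside $J$.

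If $|J|\le L\sqrt n$, spell it. Otherwise the smallest grid interval containing $J$ is fair, of size $j$ say, and $\nu\le C\min(R,j)$ for every head in (6). So $y|_J$ has a parse of cost at most
$$(\rho-4\varepsilon)|J|+\varepsilon Lj+C+C\eta j\le\rho|J| .$$

The rest of $I$ consists of at most two intervals covered by territories. Later territories start further left, so the part of a territory that is never overwritten is a suffix of it. Each of these intervals is thus a concatenation of suffixes of territories, followed by at most one other factor of a territory. The suffix bound and (5) finish the proof. ∎

## 5. Probability estimates

Fix $\eta$ as in Lemma 4.

**Lemma 5.** Let $x$ have law $\mu$. The probability that an active cluster with $R\ge a$ ends in a given grid block is at most $Ca^{-0.8}$. For large $H$, a grid interval of size $m$ fails to be fair with probability at most $C\exp(-cm^{0.01})$.

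*Proof.* Suppose a cluster with $D\ge d$ and $Y\ge y$ ends in a given grid block. The preceding $d-2$ grid blocks contain no wall, so they are bad. Also, $y$ consecutive good blocks start at one of $2L$ later positions. These two conditions involve disjoint coordinates. The probability is therefore at most
$$2L\,p^{d-2}(1-p)^y\le 2L\cdot2^{-10(d-2)}\,2^{-0.9y/M}. \tag{7}$$

Give each grid block the weight $DR^{0.8}$ of the active cluster ending in it, or weight $0$ if there is none. By (7), the mean weight is bounded. Markov's inequality gives the first assertion. Since active clusters have $D\ge H$, the mean weight is at most $\eta/4$ for large $H$.

The required bound for (F1) follows from (1) and Chernoff's inequality. The bound for (F2) follows from (7).

For (F3), replace $R$ by $\min(R,m)$ in the weights, and discard clusters with $D$ or $Y$ greater than $m^{0.01}$. Each weight is now at most $m^{0.81}$ and depends on $O(m^{0.01})$ neighbouring blocks. Split the relevant blocks into $O(m^{0.01})$ residue classes, each consisting of independent weights. The multiplicative Chernoff bound in each class shows that the total exceeds $\eta m$ with probability at most $C\exp(-cm^{0.18})$. ∎

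Fix $H$ large enough for Lemmas 4 and 5. This completes the definition of $F$.

## 6. A machine that survives

Let $n_0$ be a large power of $4$. Let $S_0=(n_0,n_0,0,\emptyset,\emptyset)$, and let $\delta$ be its type. The *seed* is
$$\vdash P\,0\langle\emptyset\rangle\langle S_0\rangle0\cdots0\dashv{*}{*}\,\mathsf d_\delta^+,$$
with $N(n_0)$ bits after $P$. The *barrier* is a fixed word of length $3L$, consisting of two adjacent markers followed by letters $e$.

An *$f$-pattern* is a word of the form
$$\text{barrier}\ \cdot\ 4f\text{ good blocks}\ \cdot\ \text{seed}\ \cdot\ fM\text{ good blocks}\ \cdot\ \text{barrier},$$
aligned with the grid. Each barrier begins with a wall and contains a bad block in every alignment. No pair of consecutive codewords starts in the pattern outside the seed.

An occurrence of an $f$-pattern is *safe* if:

- **(S1)** every active cluster left of the pattern, ending at distance $aL$ from the seed, has $R^{0.6}\le a/2$;
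- **(S2)** for every $n\ge f$, the grid interval of size $n$ starting at the second barrier is regular.

These conditions depend only on the barriers and on the coordinates outside the pattern. Conditioning on a barrier multiplies probabilities by at most a constant. By Lemma 5, the conditional failure probability of (S1) is $O(\sum_{a\ge4f}a^{-4/3})$. That of (S2) is also bounded by the tail of a convergent series. Thus
$$\mathbb P(\text{safe}\mid f\text{-pattern at a given position})\to1\qquad(f\to\infty). \tag{8}$$

**Lemma 6.** Let $f$ be large and let $x$ contain a safe $f$-pattern. As long as $m=m(t)\le2^f$, the head of the seed applies one machine rule forward in each iteration. By time $t$ it has emitted at least
$$m-m^{0.6}-f-n_0-2 \tag{9}$$
tiles.

*Proof.* The *body* of this machine consists of its head word and its tape symbols from $\vdash$ to ${*}{*}$. By Lemma 1, the machine proceeds as stated until it lacks fuel, or another head absorbs a letter of its body, or its queue overflows. Consider the evolution up to the first such event.

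We use two auxiliary configurations.

- Let $x^-$ consist of the part of $x$ left of the seed, then the tiles emitted so far, then letters $e$. The moves made left of the body are valid moves on $x^-$.
- Let $x^+$ consist of letters $e$, followed by the part of $x$ right of the seed. The moves made right of the body are valid moves on $x^+$, and they never touch a position that the machine has already absorbed.

The machine's input is therefore read from a configuration equivalent to $x^+$. By (3), it begins with the $fM$ good blocks and the barrier.

**Timing and fuel.** A round from counter $n$ takes at most $\tau(n)(1+2^{-N(n)})+Cn$ moves. For large $n_0$, the machine therefore reaches counter $n$ within $\tau(n_0)+\dots+\tau(n)$ moves. At time $t$ its counter lies between $m-1$ and $m+n_0$.

The good blocks supply $f$ or $f+1$ fuel symbols, one every $M$ steps. Fuel is needed at the counters $2n_0,4n_0,\dots$, and $m+n_0\le2^fn_0$. So fuel is never lacking. Subtracting the growth of the tape and the fuel from the number of steps gives (9).

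**No head reaches the body.** Suppose one does during iteration $t+1$. Its move is also valid on $x^-$, possibly with a different absorbed block. The active clusters of $x^-$ are those of $x$ left of the pattern, with the same $D$ and $Y$.

Apply Lemmas 2 and 3 to $x^-$. If the attacking head comes from a cluster at distance $aL$ from the seed, then
$$\min(m+1,R)-a\ \ge\ m-m^{0.6}-f-n_0-3 .$$
Since $m-m^{0.6}$ is increasing in $m$, this gives $a\le R^{0.6}+f+n_0+4$. But (S1) and $a\ge4f$ give $a\ge R^{0.6}+2f$. This is a contradiction for large $f$.

**The queue does not overflow.** Consider the step leading to counter $n$. Let $n'\le n$ be the last counter at which a blank tile is output, or $n_0$ if there is none. At counter $n'$ the queue has fewer than $k$ bits, and all later output consists of data tiles.

Of the $n-n'$ blocks read since then, suppose $j_1$ belong to the initial $fM$ good blocks. The other $j_2$ form a grid interval $I$. We have $N(n)-N(n')\le2+(n-n')n^{-0.4}$. So the number of tiles output since $n'$ is at least
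$$(j_1+j_2)(1-n^{-0.4})-j_1/M-C .$$

If $j_2>0$, then $n\ge f$. By (S2), Lemma 4 applies to $I$ in $x^+$. Let $\Phi$ be the least cost it provides, and put $\Phi=0$ if $j_2=0$.

The chunks completed since $n'$ differ from the blocks read by $O(\sqrt n)$ blocks at the ends. Cutting into chunks costs $O(\sqrt n\log n)$. Hence
$$|q|\le j_1\big(-4\varepsilon L+k/M+kn^{-0.4}\big)+\big(\Phi-kj_2+kj_2n^{-0.4}\big)+C\sqrt n\log n .$$

The first term is nonpositive, because $M>\rho/\varepsilon$ and $n_0$ is large. If $j_2<n^{0.9}$, the second term is $O(\sqrt n\log n)$ by Lemma 4(1). Otherwise it is nonpositive by Lemma 4(2). Thus $|q|\le C\sqrt n\log n\le n^{0.55}$ for large $n_0$. ∎

## 7. Proof of the theorems

**Proposition 7.** Put $m=m(t)$, and let $J$ be the grid interval of size $\lfloor m/8\rfloor$ starting at $0$. With probability tending to $1$ as $t\to\infty$:

1. apart from $O(m^{0.8})$ letters, $F^t(x)|_J$ consists of $O(m^{0.7})$ strips, with all indices in $[m/8,2m]$;
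2. at least $cm$ tiles in these strips are blank.

*Proof.* Take $f=\lceil\log m\rceil$. The interval $[-mL/2,-mL/4]$ contains at least $cm/f$ disjoint slots for an $f$-pattern. By (1), each slot independently contains one with probability at least
$$c(1-p)^{(M+4)f}\ge cm^{-0.95}.$$
The expected number $\lambda$ of occupied slots tends to infinity. By (8), the expected number of unsafe occupied slots is $o(\lambda)$. Chebyshev's and Markov's inequalities show that a safe pattern exists with probability tending to $1$. By Lemma 5, we may also assume that $W=[-2mL,mL)$ is regular.

By Lemma 6, the tiles emitted by the safe seed cover $J$. On $J$, the configuration $F^t(x)$ is therefore $x^-$ overwritten by territories of heads from the left of the pattern.

By Lemma 3, a head that reaches $J$ has $R\ge m/4$ and comes from a cluster meeting $W$. By (F3), there are $O(m^{0.2})$ such heads. Each leaves $O(m^{0.6})$ machine codewords and $O(\sqrt m)$ strips. Its tiles in $J$ come after at least $m/4-1$ earlier ones, and its counter is at most $CD^{5/3}+m\le2m$. The safe seed's tiles obey the same bounds. This proves part 1.

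For part 2, apply Lemma 4(2) to $x$, $W$ and $J$. Its hypothesis on territories follows from Lemma 3. We obtain a parse of $F^t(x)|_J$ of cost at most $(\rho-\varepsilon)|J|$.

A data tile with tiles on both sides meets no good block. In this parse it therefore either belongs to a strip or is spelled. In both cases it costs at least $k$, since $\kappa L/4\ge k$. So there are at most $(1-\varepsilon/\rho)|J|/L+o(m)$ data tiles. Together with part 1, this proves part 2. ∎

**Choice of labels.** Run a machine that prints the nonempty words $w_j$ in order, at most one letter per step. For a position $a$, let $w_{j(a)}$ be the last word completed within $\lfloor\log\log a\rfloor$ steps. Let $\zeta_a$ be its letter at position $a$ modulo its length. Define the finitely many remaining initial letters arbitrarily.

Then $\zeta_a$ is computable in space $O(\log a)$, and $|w_{j(a)}|\le\log\log a$. Moreover, every large $j$ equals $j(a)$ throughout some interval $[a_0,a_0^2)$.

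For Theorem B put $z=\zeta$. For Theorem A let $z_i$ be the $i$-th block of $\zeta$.

For large $m$, the indices in $[m/8,2m]$ involve at most two consecutive words $w_j$, and these $j$ tend to infinity with $m$. Since $m(t)$ takes every value, each large $j$ is the only one involved at some time $t_j$.

**Proof of Theorem A.** Fix a word $u$ over $B$. By Proposition 7(1), with probability tending to $1$, the frequency of $u$ in $\pi F^t(x)|_J$ is within $o(1)$ of a convex combination of its frequencies in the one or two words $w_j$ involved. Indeed, the ends of strips and incomplete periods affect only $o(m)$ letters, and $|w_j|\to\infty$.

By shift invariance, the expectation of this frequency is $\pi F^t\mu([u])$. This tends to $0$ if $u\notin L_w$. If $u\in L_w$, it does not tend to $0$ along the times $t_j$. Since $u$ has finitely many lifts, $\pi(L_\mu(F))=L_w$. The same estimate gives convergence to $\mu_\infty$ when the frequencies converge. ∎

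**Proof of Theorem B.** By Proposition 7(1), every word of $L_\mu(F)$ is a factor of a concatenation of tiles. The frequency estimate above shows that a sequence of tiles whose label is not in $L_w$ has probability tending to $0$. Compactness now gives assertion 1, and we also obtain one direction of assertion 2.

Let $\hat q$ be the blank tile with label $q$, and let $u=q_1\cdots q_l\in L_w$. At time $t_j$, with probability tending to $1$, at least $cm$ blank tiles lie in $O(m^{0.7})$ strips whose labels repeat $w_j$ periodically. So $F^{t_j}\mu([\hat q_1\cdots\hat q_l])$ is at least a positive constant times the frequency of $u$ in $w_j$, minus $o(1)$. This does not tend to $0$. ∎
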